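\documentclass[a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,algpseudocode}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tri}{\mathcal{T}}
\DeclareMathOperator{\eg}{eg}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Irregular exchanges and the complexity of embedding non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that deciding whether the closed non-orientable surface of genus $g$ embeds in a triangulated closed 3--manifold lies in NP. Burton, de Mesmay and Wagner proved this for odd $g$ and left the even case open. Our certificates exist in every triangulation of a compact orientable 3--manifold, and the $\Z_2$--homology class of the surface may be prescribed. They come from a bound on the multiplicity of the normal summands of a least weight surface, which we obtain using irregular exchanges. We also show that the even case is NP--hard. In fact, it is NP--hard to approximate the least genus of an embedded non-orientable surface within any constant factor, even in hyperbolic rational homology spheres.
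\end{abstract}

\subjclass[2020]{57K30, 57Q35, 68Q17}
\keywords{3--manifold, non-orientable surface, normal surface, slope norm, NP--complete}
\maketitle

\section{Introduction}

This paper determines the computational complexity of deciding whether $N_g$, the closed connected non-orientable surface of Euler characteristic $2-g$, embeds in a given closed 3--manifold. The question has mostly been studied one family of manifolds at a time. Bredon and Wood~\cite{BW} answer it for lens spaces and for products of an orientable surface with a circle; Rannard~\cite{Rannard} treats surfaces in Seifert fibred spaces; and Du and Wang~\cite{DW} recently dealt with torus bundles and semi-bundles. Lower bounds on $g$ from Heegaard Floer homology are due to Levine, Ruberman and Strle~\cite{LRS} and to Ni and Wu~\cite{NW}.

The algorithmic problem was posed by Burton, de Mesmay and Wagner~\cite{BMW}. They show that it is NP--complete for odd $g$. For even $g$ they leave open whether it lies in NP, and indeed whether it is decidable. Parity matters for the following reason. A surface of odd Euler characteristic has a component, and a normal summand, of odd Euler characteristic, and these are automatically non-orientable. When a surface of even genus is simplified, it may instead become orientable, or fall into two pieces of odd genus. A tube repairs either defect, but raises the genus by two. One has to decide whether this loss can be avoided.

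Burton and Ozlen~\cite{BO} met a similar ambiguity for the crosscap number of a knot, and it was removed by Jaco, Rubinstein, Spreer and Tillmann~\cite{JRST}. Their idea is to take a non-orientable surface of least weight, suppose that it has a torus summand, and look for irregular exchanges that lower the weight and keep the surface non-orientable. We follow this idea. The argument in \cite{JRST} uses an efficient triangulation, the absence of Klein bottles and non-separating tori, and a distinguished summand that carries the boundary. None of these is available here. We therefore do not try to exclude any summand, and show instead that no summand can occur \emph{many times}.

Section~\ref{sec:genus} reformulates the problem, Section~\ref{sec:exchange} contains the exchange arguments, and Section~\ref{sec:NP} derives the certificates. Section~\ref{sec:hard} proves hardness. For normal surface theory in standard coordinates see \cite{HLP,Matveev}. All 3--manifolds are connected, triangulations may be singular, and homology has coefficients in $\Z_2$ unless stated otherwise.

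\medskip
\textbf{Membership in NP.} In our main result, $g$ is given in binary, and a homology class is given by a dual cocycle on the edges of the triangulation.

\begin{theorem}\label{thm:NP}
The following problems lie in NP.
\begin{enumerate}
\item Given a triangulated closed 3--manifold $M$ and $g\ge1$, does $N_g$ embed in $M$?
\item Given a triangulated compact orientable 3--manifold $M$, a class $x\in H_2(M)$ and $g\ge 1$, is $x$ represented by an embedded copy of $N_g$?
\end{enumerate}
\end{theorem}

\textbf{Genus of a homology class.} Theorem~\ref{thm:NP} follows from a formula modelled on the one for the crosscap number in \cite{JRST}. Let $M$ be compact and orientable. A class $x\in H_2(M)$ is \textbf{non-separating} if $x\cdot\gamma=1$ for some loop $\gamma$. These are exactly the classes represented by non-orientable surfaces, and we write $g(x)$ for the least $g$ such that $N_g$ represents $x$. Let $\Pi\le H_2(M)$ be spanned by the classes of embedded 2--spheres. The \textbf{Euler genus} of a closed surface $F$ with $|F|$ components is $\eg(F)=2|F|-\chi(F)$. In a triangulation with $t$ tetrahedra, a closed normal surface is \textbf{small} if all its coordinates are at most $t^2\,2^{7t+7}$. A small surface may be disconnected or empty.

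\begin{theorem}\label{thm:formula}
Let $M$ be a compact orientable 3--manifold with an arbitrary triangulation. Then $\Pi$ is spanned by the classes of small spheres. Moreover, each non-separating class $x$ satisfies $g(x)=\min(A,B)$, where
\begin{itemize}
\item $A=\min\{\;\eg(F)\;\mid\; F \text{ is a small non-orientable surface with } [F]\in x+\Pi\;\}$
\item $B=\min\{\;\eg(F)+2\;\mid\; F \text{ is a small orientable surface with } [F]\in x+\Pi\;\}$
\end{itemize}
and the minimum of the empty set is $\infty$.
\end{theorem}

\textbf{Hardness.} The reduction in \cite{BMW} only produces odd values of $g$. For even values we use the other ingredient of \cite{JRST}, which underlies their slope norm: the boundary slope of a surface is moved through the Farey tessellation by adding saddles, and the genus records the distance travelled. We fill the exterior of a link along distant slopes. The genus of a class then essentially counts the filling tori whose cores it meets, and so becomes the Hamming weight of a word in a binary code.

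\begin{theorem}\label{thm:hard}
Fix $\rho\ge1$ and $\varepsilon\in\{0,1\}$. Given a triangulated hyperbolic rational homology sphere $M$ and a positive integer $g\equiv\varepsilon \pmod 2$, it is NP--hard to distinguish between the following cases:
\begin{itemize}
\item $N_g$ embeds in $M$;
\item no $N_h$ with $h\le\rho g$ and $h\equiv\varepsilon\pmod 2$ embeds in $M$.
\end{itemize}
For $\varepsilon=0$ this remains true if $M$ is required to contain no non-orientable surface of odd genus.
\end{theorem}

Theorems~\ref{thm:NP} and \ref{thm:hard} together give:

\begin{corollary}
Deciding whether a non-orientable surface of given even genus embeds in a triangulated closed 3--manifold is NP--complete. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm approximates the least genus of an embedded non-orientable surface within a constant factor.
\end{corollary}

\section{The genus of a homology class}\label{sec:genus}

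In Sections~\ref{sec:genus}--\ref{sec:NP}, $M$ is a compact orientable 3--manifold and $\tri$ is a triangulation of $M$ with $t$ tetrahedra. Unless stated otherwise, a \textbf{surface} is closed, embedded in the interior of $M$ and transverse to $\tri$. It may be disconnected or empty, and it is non-orientable if one of its components is. The \textbf{weight} $\wt$ of a surface or subsurface is its number of points on the 1--skeleton.

A loop $\gamma$ in a surface $F$ reverses the orientation of $F$ if and only if $[F]\cdot\gamma=1$. That is, $w_1(F)$ is the restriction of the class $u\in H^1(M)$ given by intersection with $[F]$. So every non-orientable surface represents a non-separating class, and $\chi(F)\equiv\langle u^2,[F]\rangle \pmod 2$ depends only on $[F]$.

We measure a surface by the two non-negative integers
\[
\kappa(F)=\begin{cases}\eg(F)&\text{if $F$ is non-orientable,}\\ \eg(F)+2&\text{if $F$ is orientable,}\end{cases}
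\qquad\qquad
\beta(F)=\sum_{C}\big(\eg(C)-1\big),
\]
where the sum is over the components $C$ of $F$ that are not spheres. Adding or deleting a sphere changes neither number.

A \textbf{compression} of $F$ is a surgery along a disc $\Delta$ with $\Delta\cap F=\partial\Delta$. It is \textbf{essential} if $\partial\Delta$ bounds no disc in $F$.

\begin{lemma}\label{lem:compress}
A compression preserves the homology class and increases neither $\kappa$ nor $\beta$. An essential compression decreases $\beta$.
\end{lemma}

\begin{proof}
The two surfaces differ by the boundary of a ball. If $\partial\Delta$ separates its component, then that component is the connected sum of the two new ones, so $\kappa$ is unchanged. In this case $\beta$ is unchanged if one of the new components is a sphere, and drops by one otherwise. If $\partial\Delta$ is non-separating, then the Euler genus of its component drops by two. So $\kappa$ does not increase and $\beta$ decreases.
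\end{proof}

\begin{lemma}\label{lem:realise}
Let $x$ be non-separating and let $F$ be a surface with $[F]\in x+\Pi$. Then $N_g$ represents $x$ whenever $g\ge\kappa(F)$ and $g\equiv\kappa(F)\pmod 2$, and it does not represent $x$ if $g\not\equiv\kappa(F)\pmod 2$. In particular,
\[ g(x)=\min\{\;\kappa(F)\;\mid\;[F]\in x+\Pi\;\}. \]
\end{lemma}

\begin{proof}
Given a sphere $\Sigma$, compress $F$ along innermost discs of $\Sigma$ until the two are disjoint, and then add $\Sigma$ to $F$ as a new component. This adds $[\Sigma]$ to the class, does not increase $\kappa$, and preserves its parity. Hence we may assume that $[F]=x$. The claim about parity follows.

While $F$ is disconnected, join two components by a tube. This preserves $[F]$ and $\kappa(F)$. If the resulting connected surface is orientable, then it is two-sided and non-separating, and we add a tube running from one side to the other. In either case we obtain a copy of $N_{\kappa(F)}$ representing $x$. Adding trivial handles raises the genus in steps of two.
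\end{proof}

\textbf{Normalisation.} Haken's procedure \cite[\S3.3.3]{Matveev} turns a surface into a normal surface by isotopies, compressions and deletions of spheres lying inside tetrahedra, without increasing the weight. By Lemma~\ref{lem:compress}, it preserves the homology class and increases none of $\kappa$, $\beta$ and $\wt$.

\medskip
\textbf{Canonical surfaces.} Since $H_2(M)\cong H^1(M,\partial M)$, a class is described by a labelling of the edges by $\Z_2$ that vanishes on $\partial M$ and sums to zero around each face. The class of a surface is described by its edge weights modulo two. In particular, a surface of weight zero is null-homologous. Conversely, each such labelling gives the edge weights of a normal surface with at most one disc in each tetrahedron; compare \cite{JRT}. This surface has a cell structure with at most $2t$ edges, and hence Euler genus at most $2t$. So
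\begin{equation}\label{eq:apriori}
g(x)\le 2t+2\qquad\text{for every non-separating class } x.
\end{equation}

\section{Exchanges along parallel sheets}\label{sec:exchange}

In this section we fix a normal surface of the form
\[ F=R+mV, \]
where $m\ge3$, the normal surface $R$ may be empty, and the normal surface $V$ is non-empty and two-sided, hence orientable. We describe two situations in which the weight of $F$ can be reduced.

\subsection{Patches and diagrams}

Put $R$ and $V$ in the usual position for a Haken sum. Thus their normal arcs are straight, they meet transversely away from the 1--skeleton, and no curve of $R\cap V$ lies in the interior of a tetrahedron. Choose a thin product neighbourhood $V\times[0,m+1]$ of $V$ that meets $R$, the edges and the faces in unions of fibres. Then $F$ is obtained from $R\cup (V\times\{1,\dots,m\})$ by regular exchanges.

Let $\nu$ be a thin open regular neighbourhood of $R\cap V$ in $V$ whose closure misses the 1--skeleton, and perform the exchanges over a compact subset of $\nu$. The components of $V\setminus\nu$ are the \textbf{patches}. For a subset $X$ of a patch and $1\le j\le m$, we write $X_j=X\times\{j\}\subset F$. Curves in patches are taken to be simple, closed and in general position with respect to $\tri$.

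\medskip
\textbf{Steps.} Let $c$ and $c'$ be the boundary curves of a component of $\nu$. The copies of $V$ are normally parallel, so the $m$ regular exchanges over this annulus all turn the same way. After possibly interchanging $c$ and $c'$, it follows that for each $j<m$ the curves $c_j$ and $c'_{j+1}$ cobound an annulus in $F$ lying over $\nu$. We call these $m-1$ annuli the \textbf{steps} from $c$ to $c'$. They are pairwise disjoint and have weight zero.

\medskip
\textbf{Transferring a disc.} Let $c$ be a curve in a patch and let $|j-k|=1$. Suppose that $c_j$ bounds a disc $D\subset F$ that does not contain $c_k$. The vertical annulus between $c_j$ and $c_k$ has interior disjoint from $F$. Take its union with $D$, and push $D$ off $F$ to the side on which the annulus leaves. This gives a disc $\Delta$ with
\begin{equation}\label{eq:transfer}
\Delta\cap F=\partial\Delta=c_k\qquad\text{and}\qquad\wt(\Delta)=\wt(D).
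\end{equation}

\textbf{Diagrams.} Let $c$ be a curve in a patch that meets some face of $\tri$. A thin annulus $c\times[-1,1]\subset V$ gives a solid torus $c\times Z$ that misses the 1--skeleton, where $Z$ is the rectangle $[-1,1]\times[0,m+1]$. Put $l_j=(-1,j)$ and $r_j=(1,j)$. Then $F$ meets this solid torus in the $m$ annuli $c\times[l_j,r_j]$.

A \textbf{diagram} is a compact 1--manifold $\pi$, properly and generically immersed in $Z$, whose boundary consists of the $2m$ points $l_j$ and $r_j$. Let $F_\pi$ be the result of replacing the $m$ annuli by $c\times\pi$. This is an immersed surface with one double curve for each crossing of $\pi$. Its components and its Euler characteristic are those of the underlying abstract surface, so $\chi(F_\pi)=\chi(F)$. The diagram is \textbf{narrow} if it meets the middle segment $\{0\}\times[0,m+1]$ transversely, away from crossings, and in fewer than $m$ points.

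The simplest narrow diagram joins $l_j$ to $l_{j+1}$ and $r_j$ to $r_{j+1}$, and leaves the other strands horizontal. It performs an \textbf{irregular exchange} between two adjacent sheets.

\begin{lemma}\label{lem:narrow}
If $\pi$ is narrow and has no crossings, then $F_\pi$ is homologous to $F$ and is isotopic to a surface of weight less than $\wt(F)$.
\end{lemma}

\begin{proof}
The two surfaces differ by a 2--cycle in a solid torus, so they are homologous. They meet the 1--skeleton in the same points.

Let $p$ be a point where $c$ meets a face. Name the corners of this face $a_1,a_2,a_3$, so that the normal arc of $V$ through $p$ cuts off $a_1$. Disjoint normal arcs of different types cut off disjoint corner regions. Hence, after possibly interchanging $a_2$ and $a_3$, no arc of $R$ or $V$ cuts off a region at $a_3$ that contains $p$. Let $\sigma$ be the side $[a_1,a_2]$ and let $\tau=[a_1,p]\cup[p,a_2]$. A straight normal arc of $R$ or $V$ that meets $\sigma$ separates $a_1$ from $a_2$, and so meets $\tau$ exactly once. Every other such arc has $a_1$, $a_2$ and $p$ on the same side, and so misses $\tau$.

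Perturb $\tau$, keeping $p$ fixed, so that it misses $R\cap V$, meets $c$ only in $p$, and ends on $\sigma$ close to $a_1$ and $a_2$. The neighbourhoods above may be taken as thin as we like. So we may assume that $\tau$ meets $V\times[0,m+1]$ in fibres, none of them over $\nu$, and that it meets $c\times Z$ only in the middle segment over $p$. As $\pi$ is narrow,
\[ |\tau\cap F_\pi|<|\tau\cap F|=|\sigma\cap F|=|\sigma\cap F_\pi|. \]
The arc $\tau$ and a subarc of $\sigma$ cobound an embedded disc in the interior of $M$, which meets the 1--skeleton only in that subarc. Pushing the subarc across the disc is an isotopy of the 1--skeleton that reduces its intersection with $F_\pi$. Apply the inverse ambient isotopy to $F_\pi$.
\end{proof}

\subsection{Essential curves}

A single irregular exchange may disconnect $F$ or make it orientable. We get around this by first exchanging two sheets that need not be adjacent, and then removing the resulting double curves one at a time.

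Let $\widetilde M\to M$ be the (possibly disconnected) double cover determined by $\gamma\mapsto[F]\cdot\gamma$. It is trivial over $c\times Z$, because $c$ can be pushed off $F$. Call a compact surface immersed in $M$ \textbf{twisted} if it does not lift to $\widetilde M$. An embedded surface homologous to $F$ is twisted if and only if it is non-orientable. So we can extend $\kappa$ by setting $\kappa(F_\pi)=\eg(F_\pi)$ if $F_\pi$ is twisted, and $\kappa(F_\pi)=\eg(F_\pi)+2$ otherwise.

As far as the number of components is concerned, the next lemma is the familiar rule for re-routing an Euler tour at a vertex of degree four~\cite{Kotzig}.

\begin{lemma}\label{lem:smooth}
At each crossing of a diagram $\pi$, at least one of the two smoothings $\pi'$ satisfies $|F_{\pi'}|\le|F_\pi|$ and $\kappa(F_{\pi'})\le\kappa(F_\pi)$.
\end{lemma}

\begin{proof}
Let $U\subset Z$ be a small disc about the crossing. Removing the two annuli in $c\times U$ from $F_\pi$ leaves a surface $Y$ with four boundary circles. The diagram $\pi$ and its two smoothings correspond to the three ways of pairing these circles by annuli. It suffices to find two pairings that each minimise both the number of components and $\kappa$, since at least one of them is then a smoothing.

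If $Y$ is twisted, then so are all three closed surfaces. Otherwise fix a lift of $Y$, and label each of the four circles by $0$ or $1$ according to the lift of $c\times U$ that it meets. A pairing defines a graph whose vertices are the components of $Y$ and whose edges are the two annuli. The closed surface is twisted if and only if the labels along some cycle of this graph have odd sum. We distinguish how the four circles are distributed over the components of $Y$.

\emph{Distribution $(1,1,1,1)$.} No pairing creates a cycle, and all three give the same values.

\emph{Distribution $(2,2)$ or $(2,1,1)$.} One pairing joins two circles on the same component. The other two give one component fewer, hence Euler genus smaller by two, and hence no larger value of $\kappa$. For these two pairings, either both graphs are forests, or both have a single cycle, which passes through all four circles. So they give the same value of $\kappa$.

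\emph{Distribution $(3,1)$ or $(4)$.} All pairings give the same number of components. We are done if $Y$ is twisted or if no pairing is twisted. In the remaining case, some component of $Y$ contains three of the circles with labels that are not all equal. Each pairing joins exactly one pair of these three circles, and two of the three pairs have different labels. So at least two pairings are twisted.
\end{proof}

\begin{lemma}\label{lem:essential}
Suppose that $F$ has no sphere components and that $m>4\eg(F)$. Suppose that there is a curve $c$ in a patch such that none of $c_1,\dots,c_m$ bounds a disc in $F$. Then there is a surface $F'$ homologous to $F$ with
\[ \kappa(F')\le\kappa(F),\qquad\beta(F')\le\beta(F),\qquad\wt(F')<\wt(F). \]
\end{lemma}

\begin{proof}
The curve $c$ meets a face, since otherwise $c_1$ would lie in a normal disc of $F$.

A closed connected surface of Euler genus $e$ contains at most $2e$ disjoint, pairwise non-parallel, two-sided curves that do not bound discs. Indeed, cut along such a family. Unless a torus or Klein bottle is cut into a single annulus, we obtain at most $e$ M\"obius bands, and every other piece $P$ has at most $-3\chi(P)$ boundary circles. So there are at most $e+3(e-2)$ boundary circles in total.

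Since $m>4\eg(F)$, three of the curves $c_1,\dots,c_m$ are therefore parallel in $F$. They lie in an annulus, in which two of them have the same transverse direction from left to right. Hence there are $i\ne j$ with the following property. If we remove the interiors of $c\times[l_i,r_i]$ and $c\times[l_j,r_j]$ from $F$, then one component of the remaining surface is an annulus $E$ bounded by $c\times r_i$ and $c\times l_j$.

Let $\pi$ be the diagram that joins $l_i$ to $l_j$ in the left half of $Z$, joins $r_i$ to $r_j$ in the right half, and leaves the other strands horizontal. It is narrow. As an abstract surface, $F_\pi$ is obtained from $F$ by cutting out $E$ and gluing it back with its two ends interchanged. So $|F_\pi|=|F|$.

We claim that if $F$ is twisted, then so is $F_\pi$. Suppose that $F_\pi$ lifts to $\widetilde M$. Then $c\times l_i$ and $c\times l_j$ lie on a common lift of $c\times Z$, and so do $c\times r_i$ and $c\times r_j$. If these two lifts of $c\times Z$ agree, we obtain a lift of $F$ at once. If they differ, we obtain one after replacing the lift of $E$ by its other lift. This proves the claim, and so $\kappa(F_\pi)\le\kappa(F)$.

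Now smooth the crossings of $\pi$ one at a time, using Lemma~\ref{lem:smooth}. The result is a narrow diagram $\pi'$ without crossings such that $|F_{\pi'}|\le|F|$ and $\kappa(F_{\pi'})\le\kappa(F)$. No component of $F$ cut along $c_1,\dots,c_m$ is a disc or a sphere. So $F_{\pi'}$ has no sphere components, and
\[ \beta(F_{\pi'})=|F_{\pi'}|-\chi(F)\le|F|-\chi(F)=\beta(F). \]
Lemma~\ref{lem:narrow} now provides $F'$.
\end{proof}

\subsection{Inessential curves}

The following lemma takes the place of the usual exclusion of disc patches, due to Jaco and Oertel~\cite[Lemma~2.1]{JO}, and uses the same kind of disc replacement. Having several parallel sheets allows us to drop irreducibility.

\begin{lemma}\label{lem:inessential}
Suppose that $F$ either is a sphere or has no sphere components. Suppose that $c_j$ bounds a disc in $F$ for every curve $c$ in a patch and every $j$. Then there is a surface $F'$ homeomorphic to $F$ with $\wt(F')<\wt(F)$, such that $[F]+[F']$ is either zero or the class of a sphere $\Sigma$. If $F$ is a sphere, then in the latter case $\wt(\Sigma)<\wt(F)$.
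\end{lemma}

\begin{proof}
We assume that there is no such $F'$ and deduce that $\wt(V)=0$, which is absurd.

\smallskip
\textbf{Choosing the discs.} Consider the disjoint curves $c_j$, where $c$ runs over the boundary curves of the patches and $1\le j\le m$. If $F$ has no sphere components, let $D(c_j)$ be the unique disc in $F$ bounded by $c_j$. If $F$ is a sphere, then these curves cut it into pieces that form a tree. A centroid of this tree is a piece all of whose complementary discs have weight at most $\wt(F)/2$. Choose a point $*$ in the interior of such a piece, and let $D(c_j)$ be the disc bounded by $c_j$ that misses $*$. Then $\wt D(c_j)\le\wt(F)/2$. In both cases, any two of the chosen discs are nested or disjoint.

\smallskip
\textbf{The weight of $D(c_j)$ does not depend on $j$.} Otherwise $\wt D(c_j)<\wt D(c_k)$ for some $j,k$ with $|j-k|=1$. Then $c_k\not\subset D(c_j)$, so \eqref{eq:transfer} gives a disc $\Delta$ bounded by $c_k$ with $\wt(\Delta)=\wt D(c_j)$. Put
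\[ F'=(F\setminus D(c_k))\cup\Delta\qquad\text{and}\qquad\Sigma=D(c_k)\cup\Delta. \]
Then $F'$ is homeomorphic to $F$ and has smaller weight, $[F]+[F']=[\Sigma]$, and $\wt(\Sigma)<2\wt D(c_k)$. This contradicts our assumption. We write $\mu(c)$ for the common weight of the discs $D(c_j)$.

\smallskip
\textbf{The side of $c_j$ on which $D(c_j)$ lies does not depend on $j$.} Otherwise there is $j$ such that $D(c_j)$ and $D(c_{j+1})$ lie on opposite sides. The curve $c$ is parallel to a curve of $R\cap V$, so it meets a face. Perform the irregular exchange between the sheets $j$ and $j+1$ along $c$. If the two discs are disjoint, this interchanges them, and the result is homeomorphic to $F$. If they are nested, it replaces the larger disc by the smaller one, and closes up the annulus between their boundaries to an extra component. The discs have equal weight, so the extra component has weight zero and is null-homologous. Apply Lemma~\ref{lem:narrow} and discard the extra component, if there is one. We obtain a surface of smaller weight that is homeomorphic and homologous to $F$, contrary to our assumption.

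\smallskip
\textbf{Every patch has exactly one exit.} Call a boundary curve $c$ of a patch $Q$ an \emph{exit} if $Q_j\subset D(c_j)$, and an \emph{entrance} otherwise. By the previous step, this does not depend on $j$. The patch $Q$ is orientable, and it contains no non-separating curve, because the copies of such a curve would be non-separating in $F$. So $Q$ is planar.

If $Q$ had no exit, then for each $j$ the union of $Q_j$ with the discs on its boundary curves would be a sphere component of $F$. Then $F$ is a sphere and $*\in Q_j$ for every $j$, which is impossible. So $Q$ has an exit $c$. The disc $D(c_j)$ consists of $Q_j$ and the discs chosen for its other boundary curves. These curves are therefore entrances, and
\begin{equation}\label{eq:flow}
\mu(c)=\wt(Q)+\sum_{c'\text{ an entrance of }Q}\mu(c').
\end{equation}

\textbf{Summing over the patches.} Let $c$ and $c'$ bound a component of $\nu$. Since $m\ge3$, there are at least two steps between them, so there is one that misses $*$. The discs chosen for the two boundary curves of this step differ precisely by the step. Hence $\mu(c)=\mu(c')$, and one of $c$, $c'$ is an exit while the other is an entrance. If we add the equations \eqref{eq:flow} over all patches, the terms $\mu(c)$ therefore cancel in pairs. This leaves $\wt(V)=\sum_Q\wt(Q)=0$.
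\end{proof}

\section{Embeddability via small surfaces}\label{sec:NP}

To apply the previous section, we need a repeated summand.

\begin{lemma}\label{lem:summand}
Let $m=8t+9$. Every normal surface $F$ that is not small can be written as $F=R+mV$, where $R$ and $V$ are normal and $V$ is non-empty and two-sided.
\end{lemma}

\begin{proof}
The non-negative solutions of the matching equations form a cone in $\mathbb{R}^{7t}$. Each extreme ray contains a non-zero integer vector with entries at most $2^{7t-1}$; see \cite[Lemma~6.1]{HLP}. (The proof, by Hadamard's inequality, only uses that each equation has at most four non-zero coefficients, all $\pm1$. This also holds in singular triangulations.) By Carath\'eodory's theorem, $F=\sum\lambda_iV_i$ for at most $7t$ such vectors $V_i$ and real numbers $\lambda_i>0$. Each $V_i$ uses only disc types that occur in $F$, and so is a closed normal surface.

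If all $\lambda_i<2m$, then the coordinates of $F$ are less than $7tm\,2^{7t}\le119\,t^2\,2^{7t}$, and $F$ is small. Hence some $\lambda_i\ge2m$. The surface $V=2V_i$ is the boundary of a regular neighbourhood of $V_i$, so it is two-sided. The vector $R=F-mV$ is a non-negative integer solution that uses only disc types occurring in $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $\Pi'\le\Pi$ be spanned by the classes of small spheres, and suppose that $\Pi'\ne\Pi$. Choose a sphere $F$ of least weight with $[F]\notin\Pi'$. Normalisation turns $F$ into a union of normal spheres, one of which has class outside $\Pi'$. So we may assume that $F$ is normal. It is not small, so Lemmas~\ref{lem:summand} and \ref{lem:inessential} express $[F]$ as a sum of classes of spheres of smaller weight. These lie in $\Pi'$, a contradiction. Hence $\Pi'=\Pi$.

Now let $x$ be non-separating. Lemma~\ref{lem:realise} gives $g(x)\le\min(A,B)$. Amongst all surfaces with class in $x+\Pi$, choose $F$ so that
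\[ \big(\kappa(F),\ \beta(F),\ \wt(F)\big) \]
is lexicographically least. Then $\kappa(F)=g(x)$ by Lemma~\ref{lem:realise}. After normalising and deleting spheres, we may assume that $F$ is normal and has no sphere components. By Lemma~\ref{lem:compress}, it has no essential compression. It remains to show that $F$ is small.

Suppose not, and write $F=R+mV$ as in Lemma~\ref{lem:summand}. By \eqref{eq:apriori}, we have $4\eg(F)\le8t+8<m$. Let $c$ be a curve in a patch, and suppose that $c_j$ bounds a disc $D\subset F$. If $|j-k|=1$, then either $c_k\subset D$, or \eqref{eq:transfer} gives a compression along $c_k$. In both cases $c_k$ bounds a disc in $F$. So either all or none of $c_1,\dots,c_m$ bound discs in $F$.

If there is a curve $c$ for which none of them does, then Lemma~\ref{lem:essential} contradicts the choice of $F$. Otherwise Lemma~\ref{lem:inessential} gives a surface of smaller weight that is homeomorphic to $F$ and has class in $x+\Pi$. This also contradicts the choice of $F$.
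\end{proof}

Theorem~\ref{thm:formula} leads to the following verifier.

\begin{algorithm}\label{alg:verify}
Verify that a class is represented by $N_g$.
\begin{algorithmic}
\State \textsc{Input:}
\State 1. a triangulation $\tri$ of the compact orientable 3--manifold $M$, a class $x$ and an integer $g\ge 1$
\State 2. a certificate, consisting of vectors $F,\Sigma_1,\dots,\Sigma_s\in\Z^{7t}$ with $0\le s\le6t$
\State
\State Check that $x$ is non-separating
\State Check that the vectors are the coordinates of small surfaces, and that each $\Sigma_i$ is a sphere
\State Check that $x=[F]+[\Sigma_1]+\dots+[\Sigma_s]$
\State Compute $\kappa(F)$, and check that $g\ge\kappa(F)$ and $g\equiv\kappa(F)\pmod2$
\State \Return true if all checks succeed, and false otherwise
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
We start with (2). If Algorithm~\ref{alg:verify} returns true, then $N_g$ represents $x$ by Lemma~\ref{lem:realise}. Conversely, if $N_g$ represents $x$, then $x$ is non-separating, $g\ge g(x)$ and $g\equiv g(x)\pmod 2$. Since $\dim H_2(M)\le6t$, Theorem~\ref{thm:formula} supplies a certificate that is accepted. It has $O(t^3)$ bits.

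Each step takes polynomial time. The class $x$ is non-separating if and only if its cocycle is non-zero in $H^1(M)$, and the class of a normal surface is read off from its edge weights. So both homological checks are linear algebra over $\Z_2$. The Euler characteristic is a linear function of the coordinates. Agol, Hass and Thurston~\cite{AHT} show that the number of components of a normal surface can be computed in time polynomial in $t$ and the logarithm of its weight. This recognises spheres and gives $\eg(F)$. It also gives $\kappa(F)$, because $F$ is orientable if and only if the normal surface $2F$ has exactly $2|F|$ components.

For (1), first test whether $M$ is orientable. If it is, add $x$ to the certificate and use (2). If it is not, then a neighbourhood of an orientation reversing curve is bounded by a Klein bottle, so $N_g$ embeds for every even $g$. The case of odd $g$ lies in NP by \cite[Theorem~2]{BMW}.
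\end{proof}

\begin{remark}
There are $2^{O(t^2)}$ small surfaces. Listing them computes $\Pi$ and the whole function $x\mapsto g(x)$ deterministically in time $2^{O(t^2)}$.
\end{remark}

\section{Hardness via saddles}\label{sec:hard}

We identify $v\in\Z_2^n$ with an integer vector with entries $0$ and $1$, and write $\|v\|$ for its number of non-zero entries. We use two results from coding theory. Fix a constant $\gamma\ge1$. Given a set $W\subset\Z_2^n$ and an integer $k\ge1$, it is NP--hard to distinguish between $\min_{v\in W}\|v\|\le k$ and $\min_{v\in W}\|v\|>\gamma k$ in each of the following settings, where subspaces are given by bases:
\begin{itemize}
\item[(MD)] $W=C\setminus\{0\}$ for a non-zero subspace $C$ (Cheng and Wan~\cite{CW}; see also \cite{AK});
\item[(NC)] $W=y+C_0$ for a subspace $C_0$ and a vector $y\notin C_0$ (Arora, Babai, Stern and Sweedyk~\cite{ABSS}).
\end{itemize}
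Chen and Freedman~\cite{CF} previously used (NC) to show that smallest representatives of homology classes in simplicial complexes are hard to approximate.

\subsection{The manifold associated with a code}

Let $C\le\Z_2^n$ be a subspace and $\ell\colon C\to\Z_2$ a linear map. By appending zero coordinates we may assume that $n\ge3$. Write $C=\ker H$ for a matrix $H$ with independent rows. Then the symmetric matrix $J=H^TH$ over $\Z_2$ also has kernel $C$.

\medskip
\textbf{The link.} In the alternating pure braid $(\sigma_1\sigma_2^{-1}\sigma_3\cdots\sigma_{n-1}^{\pm1})^n$, any two strands cross exactly twice. Replacing one of these crossings by its cube keeps the braid pure and alternating, and changes the linking number of the two strands by one. Do this for those pairs $\{i,j\}$ whose linking number differs from $J_{ij}$ modulo two, and let $L=L_1\cup\dots\cup L_n$ be the closure. Its diagram has fewer than $2n^2$ crossings, and all linking numbers have absolute value at most two.

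\medskip
\textbf{The surgery.} Give $L_i$ the framing $40n^2+b_i$, where $b_i\in\{0,1,2,3\}$ and $b_i\equiv J_{ii}\pmod2$. The linking matrix $\Lambda$ then reduces to $J$ modulo two. For $v\in C$, the vector $\Lambda v$ has even entries, so
\[ q(v)=\tfrac12\,v^T\Lambda v \]
is an integer. The bounds on the entries of $\Lambda$ give
\begin{equation}\label{eq:q}
\big|\,q(v)-20n^2\|v\|\,\big|\le\tfrac12\big(3n+2n(n-1)\big)\le2n^2 .
\end{equation}
The residue of $v^T\Lambda v$ modulo four depends only on $v$ modulo two, and $2u^T\Lambda v\equiv0\pmod4$ for $u,v\in C$. Hence $q$ modulo two is linear on $C$. Changing $b_i$ by two changes it by the coordinate function $v_i$. So by solving a linear system we can choose the $b_i$ such that
\begin{equation}\label{eq:parity}
q(v)\equiv\ell(v)\pmod2\qquad\text{for all }v\in C.
\end{equation}

Let $M=M(C,\ell)$ be the result of surgery on this framed link. A class in $H^1(M)$ is determined by its values on the meridians of $L$, and this identifies $H^1(M)$ with $\ker J=C$. Write $x_v\in H_2(M)$ for the Poincar\'e dual of $v\in C$. After the framings are absorbed into curls, the diagram has $O(n^3)$ crossings. The standard passage from a surgery diagram to a triangulation (see, for instance, \cite{Cha}) therefore produces a triangulation of $M$ in polynomial time.

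\begin{lemma}\label{lem:hyperbolic}
The manifold $M$ is a hyperbolic rational homology sphere.
\end{lemma}

\begin{proof}
The matrix $\Lambda$ is strictly diagonally dominant, so $\det\Lambda\ne0$.

The diagram of $L$ is connected, reduced, prime and alternating, and $L$ has at least three components. So $L$ is hyperbolic by Menasco~\cite{Menasco}. Choose the cusp neighbourhoods on whose boundaries the shortest slope has length one. These have embedded and disjoint interiors; see \cite{Adams}. Seifert's algorithm gives a surface $G$ for $L$ with $|\chi(G)|<2n^2$. The braid is homogeneous, so $G$ is a fibre~\cite{Stallings} and hence essential. The boundary slopes of an essential surface have total length at most $6|\chi|$ by \cite{Agol,Lackenby}, so each boundary slope of $G$ has length at most $12n^2$.

The filling slope on $L_i$ differs from the boundary slope of $G$ by $\sum_j\Lambda_{ij}\ge38n^2$ meridians. It therefore has length at least $26n^2>6$. By the 6--theorem~\cite{Agol,Lackenby} and geometrisation, $M$ is hyperbolic.
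\end{proof}

\subsection{Genus and Hamming weight}

If two slopes on a torus $T$ have intersection number two, then they cobound a once-punctured M\"obius band in $T\times[0,1]$; see \cite{BW}. As in \cite[\S2]{JRST}, we call it a \textbf{saddle}. Saddles give the upper bound in the next result. The lower bound says that essentially all of them are needed, and its proof is the branched cover argument of Massey~\cite{Massey} and Rokhlin~\cite{Rokhlin}.

\begin{proposition}\label{prop:weight}
Every non-zero $v\in C$ satisfies
\[ g(x_v)\equiv\ell(v)\pmod2\qquad\text{and}\qquad\big|\,g(x_v)-20n^2\|v\|\,\big|\le6n^2 . \]
\end{proposition}

\begin{proof}
Let $L_v$ be the union of the components $L_i$ with $v_i=1$. Apply Seifert's algorithm to the diagram of $L_v$, letting the surface hang down from $L_v$ and placing the Seifert discs below all of $L$. This gives an oriented surface $G$ with $\chi(G)=\|v\|-c_v$, where $c_v$ is the number of crossings of $L_v$. This number is even. Any other component $L_j$ meets $G$ once for each crossing at which it passes under $L_v$.

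\smallskip
\textbf{Upper bound and parity.} If $v_j=0$, then $|L_j\cap G|\equiv(\Lambda v)_j\equiv0\pmod2$. Remove these points in consecutive pairs by tubes that follow $L_j$. We obtain a surface in the exterior of $L$ with Euler characteristic $\|v\|-d$, where $d$ is even and $d<2n^2$. It has one boundary curve on the torus about $L_i$ for each $i$ with $v_i=1$, and no others. This curve has the integral slope $-\sum_{j\ne i}\Lambda_{ij}v_j$, which falls short of the filling slope $\Lambda_{ii}$ by the positive even number $(\Lambda v)_i$.

Add $\frac12(\Lambda v)_i$ saddles, each raising the slope by two, and cap off with a meridian disc of the filling torus. Altogether we use $q(v)$ saddles. The resulting closed surface $S_v$ is non-orientable. It meets the $i$th meridian an odd number of times exactly when $v_i=1$, so it represents $x_v$. It has at most $\|v\|$ components, and
\[ \chi(S_v)=2\|v\|-d-q(v). \]
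By Lemma~\ref{lem:realise}, we have $g(x_v)\le q(v)+2n^2$ and $g(x_v)\equiv q(v)\pmod2$.

\smallskip
\textbf{Lower bound.} Let $S\subset M$ be a copy of $N_g$ representing $x_v$. Let $X_0$ be the 4--ball with 2--handles attached along the framed link, so $\partial X_0=M$, and let $X$ be the double of $X_0$. Then $X$ is simply connected, $\chi(X)=2n+2$, and its signature is $\sigma(X)=0$.

Push $G$ into the 4--ball and cap it off with cores of 2--handles. This gives a closed oriented surface $\widehat G$ in the interior of $X_0$ with self-intersection number $2q(v)$ and $\eg(\widehat G)\le c_v<2n^2$. A class in $H_2(X_0)$ is determined by its intersection numbers with the cocores of the handles. The boundary of the $i$th cocore is isotopic in $M$ to the $i$th meridian. Hence both $S$ and $\widehat G$ have intersection numbers $v_i$, and they are homologous modulo two. The normal Euler number of $S$ in $X$ is zero, since $S$ can be pushed off $M$.

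Join the components of $S\cup\widehat G$ by tubes to form their connected sum $P\subset X$. This surface is connected, non-orientable and null-homologous modulo two. It has normal Euler number $2q(v)$, and $\eg(P)\le g+2n^2$.

The group $H_1(X\setminus P;\Z)$ is generated by a meridian. The meridian equals its own negative because $P$ is non-orientable, and it is non-zero because $[P]=0$. So this group is $\Z_2$. Let $Y\to X$ be the associated double cover branched along $P$. A finite 2--group with cyclic abelianisation is cyclic, so the subgroup of index two in $\pi_1(X\setminus P)$ has trivial first homology with $\Z_2$ coefficients. Since $\pi_1(Y)$ is a quotient of this subgroup, the first rational Betti number of $Y$ is zero. Therefore
\[ b_2(Y)=\chi(Y)-2=2\chi(X)-\chi(P)-2=4n+\eg(P). \]
By the $G$--signature theorem~\cite{Gordon}, $\sigma(Y)$ is $2\sigma(X)$ minus half the normal Euler number of $P$. So
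\[ q(v)=|\sigma(Y)|\le b_2(Y)\le g+2n^2+4n\le g+4n^2 . \]

We have shown that $|g(x_v)-q(v)|\le4n^2$ and $g(x_v)\equiv q(v)\pmod2$. Now apply \eqref{eq:q} and \eqref{eq:parity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\gamma=2\rho$. If $\varepsilon=0$, take an instance $(W,k)$ of (MD) and let $\ell=0$. If $\varepsilon=1$, take an instance of (NC), let $C$ be spanned by $C_0$ and $y$, and let $\ell$ have kernel $C_0$. In both cases,
\[ W=\{\,v\in C\mid v\ne0,\ \ell(v)=\varepsilon\,\}. \]
Output a triangulation of $M=M(C,\ell)$ together with $g=26kn^2+\varepsilon$. By Lemma~\ref{lem:hyperbolic}, $M$ is a hyperbolic rational homology sphere.

Every embedded $N_h$ represents $x_v$ for some non-zero $v\in C$, and then $h\equiv\ell(v)\pmod2$ by Proposition~\ref{prop:weight}. In particular, no odd $h$ occurs if $\varepsilon=0$. The same proposition gives
\[ 14n^2\|v\|\le g(x_v)\le26n^2\|v\|. \]
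If some $v\in W$ has $\|v\|\le k$, then $g(x_v)\le g$ and $g(x_v)\equiv g\pmod 2$, so $N_g$ embeds. If every $v\in W$ has $\|v\|>2\rho k$, then every embedded $N_h$ with $h\equiv\varepsilon\pmod2$ has $h>28\rho kn^2>\rho g$.
\end{proof}

\end{document}
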